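\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\PROB}{\mathbb{P}}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Negative correlation in random forests of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph on $n$ vertices whose Laplacian has a spectral gap of order $n$, and let $F$ be a uniformly chosen forest of $G$. We show that, up to a small error, the covariance of two edges in $F$ is minus the sum of three nonnegative terms. Two of them are electrical quantities, and the third is a weighted count of paths of length two.

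As an application, we prove the negative correlation conjecture of Kahn and of Grimmett and Winkler for every large graph of minimum degree at least $n/2+n^{1-c}$, for every large triangle-free graph of minimum degree at least $n/4+n^{1-c}$, and for every large graph in which non-adjacent vertices have at least $n^{1-c}$ common neighbours. Here $c>0$ is an absolute constant. The correlations are strictly negative, and for this the constants $1/2$ and $1/4$ are best possible. The conjecture for arbitrary graphs remains open.
\end{abstract}

\maketitle

\section{Introduction}

Any two edges of a connected graph are negatively correlated in its uniform spanning tree. This classical fact comes from electric network theory: the covariance of two edges is minus the square of the current which a unit source placed across one of them sends through the other \cite{BP,LP}. If we drop the requirement of connectivity and choose uniformly among all acyclic sets of edges, then no such formula is known. The same inequality is nevertheless expected.

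\begin{conj}[\cite{Kahn,Pem,GW}]\label{conj}
If $F$ is a uniformly chosen forest of a finite graph, then any two distinct edges $e,f$ satisfy $\PROB(e,f\in F)\le \PROB(e\in F)\,\PROB(f\in F)$.
\end{conj}

Among dense graphs, the conjecture has been proved for complete graphs \cite{Stark,Gupta} and complete bipartite graphs \cite{CF}. Our aim is to prove it for dense graphs with no symmetry or regularity at all, for instance under a minimum degree condition alone. We do so by computing the covariance, and we start with the notation needed to state the outcome.

All graphs are finite and simple. For $\beta>0$, let $F$ be a random forest of $G=(V,E)$, chosen with probability proportional to $\beta^{|F|}$. This model is known as the {\bf arboreal gas}, and $\beta=1$ gives the uniform forest. We put
$$\lambda=1/\beta\qquad\text{and}\qquad \Cov(e,f)=\PROB(e,f\in F)-\PROB(e\in F)\,\PROB(f\in F).$$
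We call an $n$-vertex graph an {\bf $\eta$-expander}, where $0<\eta\le1$, if the second smallest eigenvalue of its Laplacian $L$ is at least $\eta n$. Write $\Gamma$ for the Moore--Penrose inverse of $L$ and $d_x$ for the degree of $x$. Orient the edges arbitrarily. For an edge $e$ from $x$ to $x'$ let $b_e=\delta_x-\delta_{x'}$, and let $\varphi_e=\Gamma b_e$ be the voltage of the unit current from $x$ to $x'$.

To two distinct edges $e,f$ we attach three numbers. The first is the {\bf transfer current}
$$Y=b_e\tr\Gamma b_f .$$
For the second, consider the antisymmetric function on the edges of $G$ given by
\begin{equation}\label{eq:theta}
\theta(u,v)=\varphi_e(u)\varphi_f(v)-\varphi_e(v)\varphi_f(u),
\end{equation}
and let $J$ be the squared norm of its orthogonal projection onto the cycle space of $G$. The third is
$$S=\sum_{xzy}\frac1{(d_xd_zd_y)^2},$$
where the sum runs over the paths of length two from an endpoint $x$ of $e$ to an endpoint $y$ of $f$. Let $\dist(e,f)$ be the least distance between an endpoint of $e$ and an endpoint of $f$.

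Throughout the paper, $O(X)$ stands for a quantity of absolute value at most $(2/\eta)^{C}X$, where $C$ is an absolute constant that may vary from line to line.

\begin{thm}\label{thm:formula}
There is an absolute constant $C_0$ such that the following holds with $K=(2/\eta)^{C_0}$. Let $G$ be an $\eta$-expander on $n\ge K$ vertices, let $\beta\ge K/n$, and let $e,f$ be distinct edges. Then
$$-\Cov(e,f)=\begin{cases}
Y^2+O(\lambda n^{-3})&\text{if }\dist(e,f)=0,\\[2pt]
Y^2+\lambda J+O\big(\lambda|Y|n^{-3}+\lambda^2n^{-5}\big)&\text{if }\dist(e,f)=1,\\[2pt]
Y^2+\lambda J+\lambda^2S+O\big(\lambda|Y|n^{-3}+(\lambda^2+\lambda^3)n^{-6}\big)&\text{if }\dist(e,f)\ge2.
\end{cases}$$
\end{thm}

Each of the three terms can be the leading one. Take $\beta=1$. For adjacent edges, $Y^2$ has order $n^{-2}$. For disjoint edges of $K_n$ we have $Y=0$ and $J=4n^{-4}$. If we add two disjoint edges $e,f$ inside one class of $K_{m,m}$, then $Y=J=0$ and $\Cov(e,f)\sim-4m^{-5}$. In general the formula determines the sign of the covariance for edges that are not too far apart.

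\begin{thm}\label{thm:expander}
There is an absolute constant $C_1$ such that the following holds with $K=(2/\eta)^{C_1}$. Let $G$ be an $\eta$-expander on $n\ge K$ vertices and let $\beta\ge K/n$. If two distinct edges $e,f$ satisfy $\dist(e,f)\le1$, or are joined by at least $K(1+\lambda)$ paths of length two, then $\Cov(e,f)<0$.
\end{thm}

The hypotheses of Theorem~\ref{thm:expander} follow, for all pairs of edges at once, from simple conditions on degrees. This gives our main application.

\begin{thm}\label{thm:degree}
There are absolute constants $c>0$ and $n_0$ with the following property. Let $G$ be a graph on $n\ge n_0$ vertices that satisfies one of these conditions:
\begin{enumerate}
\item[(a)] $G$ has minimum degree at least $n/2+n^{1-c}$;
\item[(b)] $G$ is triangle-free and has minimum degree at least $n/4+n^{1-c}$;
\item[(c)] any two non-adjacent vertices of $G$ have at least $n^{1-c}$ common neighbours.
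\end{enumerate}
Then $\Cov(e,f)<0$ for all distinct edges $e,f$ and all $\beta\ge n^{-1/2}$. In particular, Conjecture~\ref{conj} holds for $G$.
\end{thm}

Condition (c) places no restriction on most of the graph. For example, it holds whenever $n^{1-c}$ of the vertices are adjacent to all the others, whatever the remaining edges are.

\subsection{Necessity of the assumptions}

Edges in different blocks of $G$ are independent in $F$. Two equal cliques sharing a vertex have minimum degree $(n-1)/2$, and two copies of $K_{m,m}$ sharing a vertex have minimum degree $(n+1)/4$. So the strict inequality in Theorem~\ref{thm:degree} fails if $1/2$ or $1/4$ is replaced by a smaller constant.

Without expansion, the dense case of Conjecture~\ref{conj} is as hard as the general one. Indeed, take any graph $H$ on $h$ vertices and attach a clique of order $m$ at each vertex. The resulting graph has $n=hm$ vertices and minimum degree at least $n/h-1$, and its uniform forest restricts to the uniform forest of $H$.

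We do not prove Conjecture~\ref{conj} for all graphs, or even for all dense expanders. When two edges of an expander are far apart, all three terms of Theorem~\ref{thm:formula} can be smaller than the error. For such pairs and $\beta=1$ we obtain only $\Cov(e,f)\le O(n^{-6})$.

\subsection{Discussion}

Grimmett and Winkler \cite{GW} checked Conjecture~\ref{conj} by computer on all graphs with at most eight vertices. It holds for series-parallel graphs \cite{SW,Wag,Er}. Stark \cite{Stark} proved it for large complete graphs, Gupta \cite{Gupta} for all complete graphs, and Cao and Fu \cite{CF} for complete bipartite graphs. These last three results are the closest to ours. Huang \cite{Huang} treated adjacent edges, and large complete graphs, when $\beta$ is sufficiently large in terms of the graph.

On an arbitrary graph, the inequality is known to hold up to a factor of $2$ by Br\"and\'en and Huh \cite{BH}, and up to a factor of $4/3$ by Leake and Li \cite{LL}. It was recently proved for adjacent edges of any graph \cite[Theorem~1.3]{adj}, so the new content of Theorems~\ref{thm:expander} and~\ref{thm:degree} concerns disjoint edges. See \cite{CR,strategy} for other recent work on the conjecture. Bounds with a constant factor do not come close to deciding our cases: in the example built from $K_{m,m}$ above, the two sides of the inequality differ by a factor $1-\Theta(m^{-3})$.

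Wagner conjectured an expression for the numerator of $-\Cov(e,f)$ as a sum of monomials times squares; see \cite{Wag,Er}. Theorem~\ref{thm:formula} is an asymptotic statement in a similar spirit.

\subsection{About the proof of Theorem~\ref{thm:formula}}

On a dense expander the effective resistance between $x$ and $y$ is close to $1/d_x+1/d_y$. This was shown by von Luxburg, Radl and Hein \cite{vLRH}, and by Hladk\'y, Nachmias and Tran \cite{HNT}, who combined it with Kirchhoff's formula to find the local limit of the uniform spanning tree. We use an entrywise form of this estimate: $\Gamma$ is the diagonal matrix with entries $1/d_x$, plus a matrix with entries $O(n^{-2})$.

To carry this information from trees to forests, we use the representation of forests by Grassmann integrals due to Caracciolo, Jacobsen, Saleur, Sokal and Sportiello \cite{CJSSS,CSS}. It exhibits the random forest as a perturbation of the uniform spanning tree, and it was used at large $\beta$ on lattices in \cite{BCH}.

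The kernel of $L$ must be dealt with first. Grounding a vertex would add a term of order $1/n$ to the entries of the Green function and destroy its nearly diagonal form. Instead we write the law of $F$ as a mixture, over one real parameter, of measures whose Green function is exactly $\Gamma$. This is a combinatorial version of the way physicists remove the zero mode of a spin system by fixing its total spin \cite{Has}.

The perturbation series then converges, and each further order gains a factor $\lambda/n$. The term of order zero is $-Y^2$. The term of order one contains contributions of both signs, and Thomson's principle shows that they combine into $-\lambda J$, up to a multiple of $Y$. At order two a counting argument leaves only the paths in $S$.

\subsection{Organisation of the paper}

Section~\ref{sec:electric} contains the electrical estimates. In Section~\ref{sec:grassmann} we recall what we need about Grassmann integrals and construct the mixture. Section~\ref{sec:expansion} analyses the perturbation series. We prove Theorems~\ref{thm:formula} and~\ref{thm:expander} in Section~\ref{sec:proofs}, and Theorem~\ref{thm:degree} in Section~\ref{sec:degree}.

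\section{Electric networks on dense expanders}\label{sec:electric}

Until the end of Section~\ref{sec:proofs}, $G$ is an $\eta$-expander on $n\ge2$ vertices. We write $A$ for its adjacency matrix, $D$ for the diagonal matrix of degrees and $\one$ for the all-ones vector. We set $\kappa=10\eta^{-3}$.

\subsection{The Green function}

\begin{lem}\label{lem:green}
For all $x,y\in V$ we have $d_x\ge\eta n/2$ and
$$\big|\Gamma_{xy}-(D^{-1})_{xy}\big|\le\kappa n^{-2}.$$
\end{lem}

\begin{proof}
Testing $L$ on $\delta_x-\one/n$ gives $d_x\ge\eta n(1-1/n)\ge\eta n/2$. Let $\Pi=I-\one\one\tr/n$. The identities $L\Gamma=\Gamma L=\Pi$ say that $\Gamma=D^{-1}(\Pi+A\Gamma)$ and $\Gamma=(\Pi+\Gamma A)D^{-1}$. Substituting the second into the first,
$$\Gamma-D^{-1}=-\tfrac1nD^{-1}\one\one\tr+D^{-1}A\Pi D^{-1}+D^{-1}A\Gamma AD^{-1}.$$
The entries of $A\Pi$ lie in $[-1,1]$. Since $\|\Gamma\|\le1/(\eta n)$ and the columns of $A$ have norm at most $\sqrt n$, the entries of $A\Gamma A$ are at most $1/\eta$ in absolute value. Hence the three matrices on the right have entries bounded by $2\eta^{-1}n^{-2}$, $4\eta^{-2}n^{-2}$ and $4\eta^{-3}n^{-2}$, respectively.
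\end{proof}

In particular,
\begin{equation}\label{eq:majorant}
|\Gamma_{xy}|\le\frac\kappa n\Big(I+\frac{\one\one\tr}n\Big)_{xy}
\qquad\text{and}\qquad
\varphi_e(x)=\frac{b_e(x)}{d_x}+O(n^{-2}).
\end{equation}
Thus $\sum_x|\varphi_e(x)|=O(n^{-1})$, and for disjoint edges $e,f$,
\begin{equation}\label{eq:disjoint}
Y=O(n^{-2})\qquad\text{and}\qquad\sum_x|\varphi_e(x)\varphi_f(x)|=O(n^{-3}).
\end{equation}

\subsection{The energy of the flow $\theta$}

For an edge $e=xx'$ and another edge $f$, define
$$\omega_f(e)=a\tr\Gamma a,\qquad\text{where } a=\varphi_f(x)\delta_{x'}-\varphi_f(x')\delta_x .$$
The numbers $\omega_f(e)$ and $\omega_e(f)$ will enter the covariance with a positive sign. The next lemma shows that the gradient part of $\theta$ cancels them.

\begin{lem}\label{lem:thomson}
If $e$ and $f$ are disjoint, then
$$\sum_{uv\in E}\theta(u,v)^2-\omega_f(e)-\omega_e(f)=J+O(|Y|n^{-3}).$$
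If $\dist(e,f)=1$, then $J\ge n^{-4}-O(n^{-5})$.
\end{lem}

\begin{proof}
Let $b_e=\delta_x-\delta_{x'}$ and $b_f=\delta_y-\delta_{y'}$, and put $p=\varphi_f(x)$ and $q=\varphi_e(y)$. Then $\varphi_f(x')=p-Y$ and $\varphi_e(y')=q-Y$, and each of $p,q,Y$ is $O(n^{-2})$. Since $L\varphi_e=b_e$ and $L\varphi_f=b_f$, the divergence of $\theta$ at $u$ is
$$w(u):=\sum_{v\sim u}\theta(u,v)=\varphi_f(u)b_e(u)-\varphi_e(u)b_f(u).$$
That is, $w=pb_e-qb_f+Y(\delta_{x'}-\delta_{y'})$. The component of $\theta$ orthogonal to the cycle space is the electric current with divergence $w$, whose energy is $w\tr\Gamma w$; see \cite[Chapter~2]{LP}. Therefore
\begin{equation}\label{eq:pythagoras}
\sum_{uv\in E}\theta(u,v)^2=J+w\tr\Gamma w .
\end{equation}
All entries of $\Gamma$ are $O(n^{-1})$ and $b_e\tr\Gamma b_f=Y$, so
$$w\tr\Gamma w=p^2\,b_e\tr\Gamma b_e+q^2\,b_f\tr\Gamma b_f+O(|Y|n^{-3}).$$
The vector in the definition of $\omega_f(e)$ is $-pb_e+Y\delta_x$, whence $\omega_f(e)=p^2\,b_e\tr\Gamma b_e+O(|Y|n^{-3})$. In the same way $\omega_e(f)=q^2\,b_f\tr\Gamma b_f+O(|Y|n^{-3})$. The first assertion follows.

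For the second, suppose that $u\in e$ and $v\in f$ are adjacent. By \eqref{eq:majorant} we have $|\theta(u,v)|=1/(d_ud_v)+O(n^{-3})$, and so $\theta(u,v)^2\ge n^{-4}-O(n^{-5})$. As $w\tr\Gamma w=O(n^{-5})$, we conclude by \eqref{eq:pythagoras}.
\end{proof}

\section{Random forests via Grassmann integrals}\label{sec:grassmann}

\subsection{Preliminaries}

We work in the real algebra generated by anticommuting variables $\bpsi_x,\psi_x$, $x\in V$. For $a\in\mathbb R^V$ let
$$\nu_a=\Big(\sum_xa_x\bpsi_x\Big)\Big(\sum_xa_x\psi_x\Big).$$
We abbreviate $\nu_x=\nu_{\delta_x}$ and $\nu_T=\prod_{x\in T}\nu_x$ for $T\subseteq V$, and we put $N=\sum_x\nu_x$. These elements commute with everything, and $\nu_a^2=0$. The {\bf integral} $\int X$ is the coefficient of $\nu_V$ in $X$. For an invertible symmetric matrix $B$, writing $\bpsi B\psi=\sum_{x,y}B_{xy}\bpsi_x\psi_y$, we have the standard formula
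\begin{equation}\label{eq:gauss}
\int e^{\bpsi B\psi}\prod_{i=1}^p\bpsi_{x_i}\psi_{y_i}=\det B\cdot\det\big((B^{-1})_{x_iy_j}\big)_{i,j\le p}.
\end{equation}

\subsubsection{Truncated expectations}
Let $\av\cdot$ be the linear functional with
$$\Big\langle\prod_{i=1}^p\bpsi_{x_i}\psi_{y_i}\Big\rangle=\det(\Gamma_{x_iy_j})_{i,j\le p}$$
that vanishes on monomials with unequal numbers of $\bpsi$'s and $\psi$'s. For even elements $M_1,\dots,M_m$, the {\bf truncated expectation} $\av{M_1;\dots;M_m}$ is the coefficient of $z_1\cdots z_m$ in $\log\av{\exp\sum_iz_iM_i}$. It is symmetric and multilinear.

Suppose that each $M_i$ is a product of factors of the form $\nu_a$, and let $\nu_{a_1},\dots,\nu_{a_p}$ list all the factors of $M_1,\dots,M_m$. For a permutation $\pi$ of the factors, let $\mathcal I(\pi)$ be the bipartite multigraph whose nodes are the monomials $M_i$ and the cycles of $\pi$, in which each factor is an edge joining its monomial to its cycle. Expanding the determinant gives Wick's formula
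\begin{equation}\label{eq:wick}
\av{M_1;\dots;M_m}=\sum_{\pi:\ \mathcal I(\pi)\text{ connected}}\mathrm{sgn}(\pi)\prod_{i=1}^pa_i\tr\Gamma a_{\pi(i)} .
\end{equation}
For large $m$ we use instead the bound of Gaw\k{e}dzki, Kupiainen and Lesniewski \cite{GK,Les}; see \cite[Appendix~D]{GMR} for an exposition. It applies because $\Gamma$ is positive semidefinite, and it states that if $a_i\tr\Gamma a_i\le\sigma$ for all $i$, then
\begin{equation}\label{eq:GKL}
|\av{M_1;\dots;M_m}|\le\sigma^{p-m+1}\sum_{\mathcal T}\prod_{(i,j)\in\mathcal T}|a_i\tr\Gamma a_j| .
\end{equation}
Here $\mathcal T$ runs over the sets of $m-1$ ordered pairs of factors, called {\bf lines}, which join $M_1,\dots,M_m$ into a tree.

\subsubsection{Forests}
For an edge $g=uv$ let
$$X_g=\nu_{b_g}-\lambda\nu_u\nu_v .$$
A direct computation gives $X_g^2=0$. The following identity is proved in \cite[Section~4]{CSS}; see also \cite{CJSSS}. If $F\subseteq E$ contains a cycle, then $\prod_{g\in F}X_g=0$. If $F$ is a forest, then
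\begin{equation}\label{eq:CSS}
\prod_{g\in F}X_g=\prod_T\Big(\lambda(1-|T|)\nu_T+\sum_{x\in T}\nu_{T\setminus\{x\}}-\sum_{\substack{x,y\in T\\x\ne y}}\bpsi_x\psi_y\,\nu_{T\setminus\{x,y\}}\Big).
\end{equation}
Here and below, $T$ runs over the vertex sets of the components of $F$, isolated vertices included. We write $k(F)$ for the number of components. Since $|F|=n-k(F)$, the law of the random forest is proportional to $\lambda^{k(F)}$.

\subsection{The random forest as a mixture}

For a forest $F$ and $t\ge0$ let
$$w_t(F)=\sum_T|T|^2\prod_{T'\ne T}(1+t|T'|).$$
Using $\sum_T|T|=n$ we find that
$$-\frac{\mathrm d}{\mathrm dt}\Big(e^{-nt}\prod_T(1+t|T|)\Big)=te^{-nt}w_t(F).$$
Hence $te^{-nt}w_t(F)$ is a probability density in $t$. We enlarge the probability space by a random variable $\tau$ which has this density given $F$. By Bernoulli's inequality,
\begin{equation}\label{eq:tail}
\PROB(\tau>t\mid F)=e^{-nt}\prod_T(1+t|T|)\le\big(e^{-t}(1+t)\big)^n .
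\end{equation}
Now put
$$\mu=\lambda(1+t),\qquad U=U_t=\mu N-\lambda\sum_{uv\in E}\nu_u\nu_v,\qquad Z(t)=\av{e^{U_t}}.$$

\begin{proposition}\label{prop:mixture}
The function $Z$ is positive and nondecreasing on $[0,\infty)$, and the density of $\tau$ is proportional to $te^{-nt}Z(t)$. For every $R\subseteq E$,
$$\PROB(R\subseteq F\mid\tau=t)=\Big\langle\prod_{g\in R}X_g\Big\rangle_t,\qquad\text{where }\av X_t:=\frac{\av{Xe^{U_t}}}{Z(t)}.$$
\end{proposition}

\begin{proof}
Multiply the factor of $T$ in \eqref{eq:CSS} by $\prod_{x\in T}(1+\mu\nu_x)$. The coefficient of $\nu_T$ in the result is $\lambda(1-|T|)+\mu|T|=\lambda(1+t|T|)$. If we multiply also by $\bpsi_x\psi_y$ with $x,y\in T$, then the coefficient is $1$. For $x=y$ it comes from the term $\nu_{T\setminus\{x\}}$, and for $x\neq y$ from $-\bpsi_x\psi_y\bpsi_y\psi_x=\nu_x\nu_y$. If $x$ and $y$ lie in different components, then $\bpsi_x\psi_y$ contributes nothing to the integral, by parity. As $\nu_\one=\sum_{x,y}\bpsi_x\psi_y$, we get
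$$\int\nu_\one\,e^{\mu N}\prod_{g\in F}X_g=\lambda^{k(F)-1}w_t(F).$$
We sum this over the forests containing $R$. Since $X_g^2=0$, the sum of $\prod_{g\in F}X_g$ over these forests equals $\prod_{g\in R}X_g\cdot\exp\sum_{g\in E}X_g$. Moreover $\sum_g\nu_{b_g}=\bpsi L\psi$. Hence
\begin{equation}\label{eq:sumR}
\sum_{F\supseteq R}\lambda^{k(F)-1}w_t(F)=\int\nu_\one\,e^{\bpsi L\psi}\,e^{U_t}\prod_{g\in R}X_g .
\end{equation}

Let $\Delta>0$ be the product of the nonzero eigenvalues of $L$. For $s>0$, the matrix $B=L+s\one\one\tr$ has determinant $sn\Delta$ and inverse $\Gamma+\one\one\tr/(sn^2)$. Also $e^{\bpsi B\psi}=(1+s\nu_\one)e^{\bpsi L\psi}$. Dividing \eqref{eq:gauss} by $s$ and letting $s\to\infty$ shows that
$$\int\nu_\one\,e^{\bpsi L\psi}X=n\Delta\av X\qquad\text{for every }X.$$
So the right-hand side of \eqref{eq:sumR} is $n\Delta\av{e^{U_t}\prod_{g\in R}X_g}$. All the assertions follow, because the joint law of $(F,\tau)$ is proportional to $\lambda^{k(F)}te^{-nt}w_t(F)$, and $w_t(F)$ is positive and nondecreasing in $t$.
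\end{proof}

\section{Edge correlations via the perturbation series}\label{sec:expansion}

\subsection{Convergence}

We write $U^{;k}$ for $k$ copies of $U$ separated by semicolons. The {\bf support} of a product of factors $\nu_a$ is the union of the supports of the vectors $a$.

\begin{lem}\label{lem:tree}
There is $Q=O(1)$, $Q\geq1$, such that the following holds. Let each of $M,M'$ be of the form $\nu_x$, $\nu_{b_g}$ or $\nu_u\nu_v$, and let $s,s'\in\{1,2\}$ be their numbers of factors. Then, uniformly in $k\ge0$ and $t\ge0$,
$$\frac{|\av{M;U^{;k}}|}{k!}\le O(n^{-s})\Big(\frac{Q\mu}n\Big)^k
\qquad\text{and}\qquad
\frac{|\av{M;M';U^{;k}}|}{k!}\le O(n^{-s-s'})\Big(\frac{Q\mu}n\Big)^k .$$
If $M$ and $M'$ have disjoint supports, then the second bound improves by a factor $1/n$.
\end{lem}

\begin{proof}
We treat the second expression. The first is handled in the same way, with $M'$ omitted.

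Each copy of $U$ is a sum of vertex monomials $\nu_v$ and edge monomials $\nu_u\nu_v$, with coefficients of absolute value at most $\mu$. We call $u$ and $v$ the {\bf labels} of these factors. Fix which copies supply an edge monomial. There are $2^k$ choices; say that $k'$ copies do. The total number of factors is then $p=s+s'+k+k'$.

We apply \eqref{eq:GKL} with $m=k+2$ and $\sigma=\kappa/n$, which is allowed since $\|\Gamma\|\le1/(\eta n)$. By Cayley's formula there are at most $8^{k+1}(k+2)^k$ choices of $\mathcal T$. Wherever a line ends at a factor $\nu_{b_g}$, we use the triangle inequality to replace $b_g$ by one of the two endpoints of $g$. This gives at most $4^{k+1}$ further choices. Fix all of them. By \eqref{eq:majorant}, a line whose ends carry the vertices $x,y$ contributes at most $(2\kappa/n)P_{xy}$, where
$$P=\tfrac12\big(I+\one\one\tr/n\big)$$
is a symmetric stochastic matrix.

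It remains to sum the product of the $P_{xy}$ over the labels. For an upper bound we let all labels range freely over $V$. The sum is then $n^{k'}$ times the probability of an event in the following experiment. Root the tree at $M$ and move outwards. Draw the vertex at the far end of each line from $P$, given the vertex at its near end. On entering an edge monomial, draw its other label uniformly. Lines that leave $M$ or $M'$ start from their prescribed vertices. The event is that the vertex drawn on entering $M'$ is the one prescribed there.

A step of $P$ either copies a vertex or draws a fresh uniform one. Given which steps copy, the vertex drawn on entering $M'$ either lies in the support of $M$ or is uniform. So the probability is at most $1/n$ if the supports are disjoint, and it is at most $1$ in any case.

Finally $(k+2)^k/k!\le e^{k+2}$. Collecting the factors, we obtain the bound
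$$C^{k+1}\mu^k(\kappa/n)^{s+s'}\max_{k'\le k}(\kappa/n)^{k+k'}n^{k'}\le C(\kappa/n)^{s+s'}(C\kappa^2\mu/n)^k$$
with an absolute constant $C\geq 1$, and with the extra factor $1/n$ in the disjoint case. We take $Q=C\kappa^2$.
\end{proof}

From now on we assume that $n$ and $n/\lambda$ are at least $(2/\eta)^{C_0}$, with $C_0$ large compared with the exponents hidden in the $O$-terms. None of those exponents depends on $C_0$. Define $t_0$ by
$$\lambda(1+t_0)=\frac n{2Q}.$$
Then $t_0\ge1$ and $t_0\ge n/(4Q\lambda)$. For $t\le t_0$ we have $Q\mu/n\le1/2$.

The function $z\mapsto\av{Me^{zU}}/\av{e^{zU}}$ is rational, and its Taylor coefficients at $0$ are $\av{M;U^{;k}}/k!$. For $t\le t_0$ its Taylor series converges in the disc $|z|<2$ by Lemma~\ref{lem:tree}, and $Z(t)\neq0$. Hence the series sums to $\av M_t$ at $z=1$. The same argument gives
\begin{equation}\label{eq:series}
\av{M;M'}_t:=\av{MM'}_t-\av M_t\av{M'}_t=\sum_{k\ge0}\frac{\av{M;M';U^{;k}}}{k!}\qquad(t\le t_0),
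\end{equation}
and both formulas extend by linearity.

Fix distinct edges $e,f$. By Proposition~\ref{prop:mixture}, their covariance given $\tau=t$ is $\av{X_e;X_f}_t$. We expand it by \eqref{eq:series}, taking $M$ from the two monomials of $X_e$ and $M'$ from the two monomials of $X_f$. The resulting term has the coefficient $(-\lambda)^{s+s'-2}$, and we say that its {\bf order} is $k+s+s'-2$. Let $c_j=c_j(t)$ be the sum of the terms of order $j$. By Lemma~\ref{lem:tree}, for $t\le t_0$,
\begin{equation}\label{eq:cj}
\av{X_e;X_f}_t=\sum_{j\ge0}c_j,\qquad
|c_j|\le\Big(\frac{Q\mu}n\Big)^j\cdot\begin{cases}O(n^{-2})&\text{always},\\O(n^{-3})&\text{if $e,f$ are disjoint.}\end{cases}
\end{equation}

\subsection{The terms of order at most two}

By \eqref{eq:wick},
\begin{equation}\label{eq:c0}
c_0=\av{\nu_{b_e};\nu_{b_f}}=-Y^2 .
\end{equation}

\begin{lem}\label{lem:c1}
If $e$ and $f$ are disjoint, then $c_1=-\lambda J+O(\mu|Y|n^{-3})$.
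\end{lem}

\begin{proof}
Let $e=xx'$ and $f=yy'$. By definition,
$$c_1=\mu\sum_v\av{\nu_{b_e};\nu_{b_f};\nu_v}-\lambda\sum_{uv\in E}\av{\nu_{b_e};\nu_{b_f};\nu_u\nu_v}-\lambda\av{\nu_x\nu_{x'};\nu_{b_f}}-\lambda\av{\nu_{b_e};\nu_y\nu_{y'}}.$$
Wick's formula \eqref{eq:wick} gives
\begin{gather*}
\av{\nu_{b_e};\nu_{b_f};\nu_v}=2Y\varphi_e(v)\varphi_f(v),\qquad
\av{\nu_{b_e};\nu_{b_f};\nu_u\nu_v}=\theta(u,v)^2+2Yr(u,v),\\
\av{\nu_x\nu_{x'};\nu_{b_f}}=-\omega_f(e),\qquad\av{\nu_{b_e};\nu_y\nu_{y'}}=-\omega_e(f),
\end{gather*}
where
$$r(u,v)=\Gamma_{vv}\varphi_e(u)\varphi_f(u)+\Gamma_{uu}\varphi_e(v)\varphi_f(v)-\Gamma_{uv}\big(\varphi_e(u)\varphi_f(v)+\varphi_e(v)\varphi_f(u)\big).$$
In the second identity, $\theta(u,v)^2$ comes from the permutations $(e\,u)(f\,v)$, $(e\,v)(f\,u)$, $(e\,u\,f\,v)$ and $(e\,v\,f\,u)$, where each factor is named by its edge or vertex. The term $2Yr(u,v)$ comes from the other four $4$-cycles and from the four $3$-cycles containing both $e$ and $f$.

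By \eqref{eq:majorant} and \eqref{eq:disjoint}, both $\sum_v|\varphi_e(v)\varphi_f(v)|$ and $\sum_{uv\in E}|r(u,v)|$ are $O(n^{-3})$. Therefore
$$c_1=-\lambda\Big(\sum_{uv\in E}\theta(u,v)^2-\omega_f(e)-\omega_e(f)\Big)+O(\mu|Y|n^{-3}),$$
and Lemma~\ref{lem:thomson} finishes the proof.
\end{proof}

\begin{lem}\label{lem:c2}
If $\dist(e,f)\ge2$, then $c_2=-\lambda^2S+O(\mu^2n^{-6})$.
\end{lem}

\begin{proof}
Consider a term of order two, so that $k+s+s'=4$. Call the $s+s'$ factors of $M$ and $M'$ {\bf fixed}, and the factors coming from $U$ {\bf free}. The fixed factors have pairwise disjoint supports. Choose the type of monomial supplied by each copy of $U$, and choose a permutation $\pi$ in \eqref{eq:wick}. The number of choices is bounded, and the coefficient of the term is at most $\mu^2$ in absolute value. In each entry $a_i\tr\Gamma a_{\pi(i)}$, split $\Gamma$ into its {\bf local part} $D^{-1}$ and a remainder. By Lemma~\ref{lem:green}, these are bounded entrywise by $(\kappa/n)I$ and $(\kappa/n)\one\one\tr/n$, respectively.

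To bound the absolute value of the term, we let the free labels range over all of $V$. The sum then factorises over the cycles of $\pi$. Since $\one\one\tr/n$ is idempotent, a cycle of length $\ell$ with $h$ fixed factors contributes as follows.
\begin{itemize}
\item If $h=0$, it is a trace. It is $O(n^{1-\ell})$, and it is $O(n^{-\ell})$ if a remainder is used.
\item If $h=1$, it is $O(n^{-\ell})$, and it is $O(n^{-\ell-1})$ if a remainder is used.
\item If $h\ge2$, each of the $h$ arcs between consecutive fixed factors joins disjoint supports and so must use a remainder. The cycle contributes $O(n^{-\ell-h})$.
\end{itemize}
Thus every cycle contributes $O(n^{1-\ell-h})$, with a further factor $1/n$ unless $h\le1$ and only local parts are used.

Let $\pi$ have $c$ cycles on $p$ factors. The product of these bounds is $O(n^{c-p-s-s'})$. The connected multigraph $\mathcal I(\pi)$ has $c+k+2$ nodes and $p$ edges. So $p\ge c+k+1$, with equality only if it is a tree, and
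$$c-p-s-s'\le-(k+1+s+s')=-5 .$$
It follows that the total contribution is $O(\mu^2n^{-6})$, apart from the terms in which $\mathcal I(\pi)$ is a tree, no cycle has two fixed factors, and only local parts are used.

We evaluate these remaining terms exactly, now with edge monomials ranging over $E$ only. In a nonzero term, all free factors of a cycle have the same label. If the cycle has a fixed factor, this label lies in its support. Consider the path from $M$ to $M'$ in $\mathcal I(\pi)$. It has at least one interior monomial, because no cycle has two fixed factors. Each interior monomial has two factors, so it is an edge monomial. Hence the labels of the cycles along the path form a walk in $G$, of length at most $k$, from an endpoint of $e$ to an endpoint of $f$.

As $\dist(e,f)\ge2$, we must have $k=2$, $M=\nu_{b_e}$ and $M'=\nu_{b_f}$. The walk is a path $xzy$, the two copies of $U$ supply $\nu_x\nu_z$ and $\nu_z\nu_y$, and $\pi$ consists of three transpositions. This term has the value $-(d_xd_zd_y)^{-2}$ and the coefficient $(-\lambda)^2/2!$. Each path occurs twice, once for each order of the two copies of $U$. The sum is $-\lambda^2S$.
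\end{proof}

\subsection{The mixing parameter}

Let $\mathcal E$ be the event $\{\tau\le t_0\}$, and write $p_g(t)=\av{X_g}_t=\PROB(g\in F\mid\tau=t)$.

\begin{lem}\label{lem:tau}
The following estimates hold.
\begin{enumerate}
\item[(i)] $\PROB(\mathcal E^c)=O(\lambda^2n^{-6})$.
\item[(ii)] $\EXP[\tau^2\mid\mathcal E]=O(n^{-2})$ and $\EXP[(1+\tau)^3\mid\mathcal E]=O(1)$.
\item[(iii)] $p_g'(t)=O(\lambda n^{-2})$ for every edge $g$ and every $t\le t_0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $1+t\le e^{3t/4}$ for $t\ge1$. So \eqref{eq:tail} gives
$$\PROB(\mathcal E^c)\le e^{-nt_0/4}\le\exp\Big(-\frac{n^2}{16Q\lambda}\Big)\le4!\Big(\frac{16Q\lambda}{n^2}\Big)^4 .$$
This proves (i), since $\lambda\le n$.

Next, $\partial_tU_t=\lambda N$. For $t\le t_0$, Lemma~\ref{lem:tree} gives $\av{\nu_v}_t=O(n^{-1})$, and hence
$$(\log Z)'(t)=\lambda\sum_v\av{\nu_v}_t=O(\lambda)\le n/2 .$$
Thus $Z(0)\le Z(t)\le Z(0)e^{nt/2}$ on $[0,t_0]$. Also $\int_0^{t_0}te^{-nt}\,\mathrm dt\ge1/(4n^2)$. By Proposition~\ref{prop:mixture}, the density of $\tau$ given $\mathcal E$ is at most $4n^2te^{-nt/2}$, which yields (ii).

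Finally, $p_g'(t)=\lambda\sum_v\av{X_g;\nu_v}_t$. By Lemma~\ref{lem:tree}, \eqref{eq:series} and $\lambda\le n$, the summand is $O(n^{-2})$ for the two endpoints of $g$ and $O(n^{-3})$ for every other $v$. This is (iii).
\end{proof}

\section{Proofs of Theorems~\ref{thm:formula} and~\ref{thm:expander}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Conditioning on $\mathcal E$ changes the covariance of two events by $O(\PROB(\mathcal E^c))$, which is $O(\lambda^2n^{-6})$ by Lemma~\ref{lem:tau}(i). Given $\mathcal E$, we apply the law of total covariance with respect to $\tau$. By Lemma~\ref{lem:tau}(ii) and (iii), the conditional variances of $p_e(\tau)$ and $p_f(\tau)$ are $O(\lambda^2n^{-6})$, and hence so is their conditional covariance. Therefore
\begin{equation}\label{eq:total}
\Cov(e,f)=\EXP\big[\av{X_e;X_f}_\tau\bigm|\mathcal E\big]+O(\lambda^2n^{-6}).
\end{equation}

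Let $t\le t_0$. We use \eqref{eq:c0} and Lemmas~\ref{lem:c1} and~\ref{lem:c2} for the first terms of the series \eqref{eq:cj}, and we bound the rest by a geometric series of ratio at most $1/2$. This gives
$$-\av{X_e;X_f}_t=\begin{cases}
Y^2+O(\mu n^{-3})&\text{if }\dist(e,f)=0,\\[2pt]
Y^2+\lambda J+O\big(\mu|Y|n^{-3}+\mu^2n^{-5}\big)&\text{if }\dist(e,f)=1,\\[2pt]
Y^2+\lambda J+\lambda^2S+O\big(\mu|Y|n^{-3}+(\mu^2+\mu^3)n^{-6}\big)&\text{if }\dist(e,f)\ge2.
\end{cases}$$
The main terms do not depend on $t$. By Lemma~\ref{lem:tau}(ii), the average of $\mu^j=\lambda^j(1+\tau)^j$ given $\mathcal E$ is $O(\lambda^j)$ for $j\le3$. Inserting this into \eqref{eq:total} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
We take $C_1\ge C_0$ large compared with the exponents in the $O$-terms below. Recall that $n\ge K$ and $\lambda\le n/K$.

If $e$ and $f$ share a vertex $x$, then $|Y|=1/d_x+O(n^{-2})\ge1/(2n)$ by Lemma~\ref{lem:green}. Theorem~\ref{thm:formula} gives
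$$-\Cov(e,f)\ge\tfrac14n^{-2}-O(\lambda n^{-3})>0 .$$

For disjoint edges, completing the square shows that $Y^2-O(\lambda|Y|n^{-3})\ge-O(\lambda^2n^{-6})$. If $\dist(e,f)=1$, then Theorem~\ref{thm:formula} and Lemma~\ref{lem:thomson} give
$$-\Cov(e,f)\ge\tfrac12\lambda n^{-4}-O(\lambda^2n^{-5})>0 .$$
If $\dist(e,f)\ge2$, then each path of length two between $e$ and $f$ contributes at least $n^{-6}$ to $S$. Since $J\ge0$, we get
$$-\Cov(e,f)\ge\big(K-O(1)\big)(1+\lambda)\lambda^2n^{-6}>0 .\qedhere$$
\end{proof}

\section{Graphs with large degrees or codegrees}\label{sec:degree}

To deduce Theorem~\ref{thm:degree} we must check that its hypotheses imply expansion. This is a routine comparison along short walks.

\begin{lem}\label{lem:walks}
Let $0<\alpha\le1$. Suppose that for any two distinct vertices $x,y$ of an $n$-vertex graph $G$ there is $k\in\{1,2,3,4\}$ such that at least $\alpha n^{k-1}$ walks of length $k$ lead from $x$ to $y$. Then $G$ is an $(\alpha/30)$-expander.
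\end{lem}

\begin{proof}
Let $h\in\mathbb R^V$ have sum zero. Along any walk of length $k$ from $x$ to $y$, the Cauchy--Schwarz inequality bounds $(h(x)-h(y))^2$ by $k$ times the sum of the squared increments of $h$. We average over the walks given by the hypothesis, and then sum over the ordered pairs $(x,y)$. For each $i\le k$, a given edge is the $i$th step of at most $2n^{k-1}$ walks of length $k$. Hence
$$2n\|h\|^2=\sum_{x,y}(h(x)-h(y))^2\le\sum_{k=1}^4\frac{2k^2}\alpha\,h\tr Lh=\frac{60}\alpha\,h\tr Lh .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Put $\eps=n^{-c}$. Condition (a) implies condition (c), so there are two cases.

Under (c), Lemma~\ref{lem:walks} applies with $\alpha=\eps$, using $k=1$ for adjacent vertices and $k=2$ for the others. Any two edges at distance at least two are joined by at least $\eps n$ paths of length two.

Under (b), the endpoints of an edge have disjoint neighbourhoods, whose union has at least $n/2+2\eps n$ vertices. So for any two edges, at least $4\eps n$ vertices are adjacent to an endpoint of each. In particular, two edges at distance at least two are again joined by at least $\eps n$ paths of length two.

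To verify expansion under (b), fix $x\ne y$. Consider the triples $(x',y',z)$ such that $x'\sim x$, $y'\sim y$, and $z$ is adjacent to one of $x,x'$ and to one of $y,y'$. There are at least $(n/4)^2\cdot4\eps n$ of them. So one of the four possible patterns of adjacency occurs in at least $\eps n^3/16$ triples. A triple with this pattern yields a walk from $x$ to $y$ through $z$, of a length $k\in\{2,3,4\}$ determined by the pattern. Each such walk arises from at most $n^{4-k}$ triples. Thus Lemma~\ref{lem:walks} applies with $\alpha=\eps/16$.

In both cases $G$ is an $\eta$-expander with $\eta=n^{-c}/480$. Let $c=\min\{1/5,\,1/(5C_1)\}$. For $n\ge n_0$, the number $K$ of Theorem~\ref{thm:expander} satisfies $K=(960n^c)^{C_1}\le n^{1/4}$. If $\beta\ge n^{-1/2}$, then $\beta\ge K/n$ and
$$K(1+\lambda)\le2n^{3/4}\le\eps n .$$
Hence Theorem~\ref{thm:expander} applies to every pair of distinct edges.
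\end{proof}

\end{document}
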